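\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}

\title{A Short Proof of the Rate of Weak Euler Approximation\\ for Non-degenerate SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The paper gives a short proof of a theorem of Mikulevi\v{c}ius and Zhang: for a non-degenerate SDE of order $\alpha\in(0,2]$, driven by point and martingale measures and having $\beta$-H\"older coefficients, the weak Euler approximation has order $(\beta/\alpha)\wedge1$. The backward Kolmogorov equation is not solved and no Schauder estimate is used. The test function may be taken in $C^\beta$ instead of $C^{\alpha+\beta}$.
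\end{abstract}

\section{Introduction}

This paper revisits the weak error estimate of Mikulevi\v{c}ius \& Zhang \cite{MZ}. Fix $\alpha\in(0,2]$ and a filtered probability space satisfying the usual conditions. Let $X_t$, $t\in[0,T]$, be an adapted process in $\R^d$ such that
\begin{align}
X_t=X_0&+\int_0^ta(X_s)\,ds+\int_0^tb(X_s)\,dW_s+\int_0^t\!\!\int_Ul(X_{s-},v)\,\tilde J(ds,dv)\notag\\
&+\int_0^t\!\!\int_{\R^d\setminus\{0\}}c(X_{s-})\,h\Big(X_{s-},\frac y{|y|}\Big)\,y\,\tilde J_0(ds,dy).\label{sde}
\end{align}
Here $W$ is a Wiener process, and $J_0,J$ are independent Poisson measures with intensities $|y|^{-d-\alpha}dy\,dt$ and $\pi(dv)\,dt$, all relative to the filtration. The measure $\pi$ is $\sigma$-finite, and $U_1\subseteq U$ is a set with $\pi(U_1^c)<\infty$. We put
\begin{align*}
\tilde J_0&=J_0-\big(\one_{\{\alpha>1\}}+\one_{\{\alpha=1,\,|y|\le1\}}\big)|y|^{-d-\alpha}dy\,dt,\\
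\tilde J&=J-\chi(v)\,\pi(dv)\,dt,\qquad \chi=\one_{\{\alpha>1\}}\one_{U_1}.
\end{align*}
The coefficients are measurable, $c$ is matrix-valued and $h\ge0$ is scalar. We take $a=0$ if $\alpha<1$, $b=0$ if $\alpha<2$, and $c=0$, $h=0$ if $\alpha=2$. This is the equation of \cite{MZ}, with its drift corrections absorbed into the compensators.

Take a partition $0=\tau_0<\tau_1<\dots$ of $[0,T]$ with steps at most $\delta<1$, and write $\tau(s)=\tau_i$ for $s\in(\tau_i,\tau_{i+1}]$. The Euler approximation $Y$ starts from $X_0$ and is defined by \eqref{sde} with every coefficient evaluated at $Y_{\tau(s)}$. The question is how fast $\E g(Y_T)-\E g(X_T)$ tends to zero with $\delta$.

For smooth coefficients the order is one; see Milstein \cite{Mil} and Talay \cite{Tal} for diffusions, and Protter \& Talay \cite{PT} for L\'evy noise. Mikulevi\v{c}ius \& Platen \cite{MP} treated non-degenerate diffusions with H\"older coefficients, and Mikulevi\v{c}ius \& Zhang \cite{MZ0,MZ,MZ1,MZ2} treated jumps. The proofs in the H\"older case solve the backward Kolmogorov equation in $C^{\alpha+\beta}$. In \cite{MZ} and \cite{MZ1} this takes Schauder theory for constant coefficients, a bound with small constant for the lower order operator, localization, and continuation in a parameter. Littlewood--Paley methods \cite{HWZ,LZ} shorten the a priori estimate, but the equation must still be solved. Konakov \& Menozzi \cite{KM} studied diffusions by parametrix expansions. For additive noise, Bencheikh \& Jourdain \cite{BJ} and Jourdain \& Menozzi \cite{JM} apply Gronwall's inequality to the error in a norm dual to the space of the drift. When the main part has variable coefficients, the time singularity in that argument is no longer integrable.

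We also work with a dual norm: $M$ is the largest error over smooth test functions of length scale $r$, weighted by $r^\gamma$ with $\gamma$ slightly below $\beta$. It is finite because the error is a difference of two probability measures. Running the frozen process for a time $(Nr)^\alpha$ turns a test function of scale $r$ into one of scale $Nr$, which gains a factor $N^{-\gamma}$. The defect caused by freezing has to be small only in the supremum norm. Hence the small scales contribute at most $M/2+C\delta^\kappa$, where $\kappa$ is the asserted order, and Gronwall's inequality handles the others. One argument covers all $\alpha$ and $\beta$. It uses It\^o's formula, basic facts on L\'evy processes and the interpolation inequalities for H\"older norms, and no result from \cite{MZ} or from the theory of parabolic equations.

Several ideas are borrowed. Testing a difference of two laws against a mixture of frozen semigroups and absorbing the remainder is how Bass \& Perkins \cite{BP} prove uniqueness for martingale problems. Our mixture is a continuous version of the usual partition of unity. Freezing on a final time interval matched to the scale of the test function appears in Debussche \& Fournier \cite{DF}, and the passage between scales resembles Campanato's iteration. Lemma \ref{smooth} follows Schilling, Sztonyk \& Wang \cite{SSW}. Inequality \eqref{step1} is the one-step estimate of \cite{MZ0,MZ}, which we reprove.

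Section 2 contains the assumptions and the theorem. Section 3 studies the frozen operators, and Section 4 proves the theorem. The appendix, which the proof does not use, shows that a hypothesis used but not stated in \cite{MZ} cannot be dropped.

\section{Notation and Main Result}

\subsection{Notation}

Let $\beta=[\beta]+\{\beta\}>0$ be non-integer and put $n=[\beta]$. We write $\partial^kf$ for the derivatives of order $k$, $|f|_0=\sup|f|$, and
\[
[f]_\beta=\sup_{x\ne x'}\frac{|\partial^{[\beta]}f(x)-\partial^{[\beta]}f(x')|}{|x-x'|^{\{\beta\}}},\qquad |f|_\beta=|f|_0+[f]_\beta .
\]
By the interpolation inequalities, $|f|_\beta$ controls all H\"older norms of lower order, so it is equivalent to the usual norm of $C^\beta=C^\beta(\R^d)$.

For $r\in(0,1]$, the functions of scale $r$ are those in the classes
\begin{gather*}
\cG_r^k=\{u\in C_b^\infty:\ |\partial^ju|_0\le r^{-j},\ 0\le j\le k\},\qquad \cG_r=\cG_r^{2n+3},\\
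\cH_r=\{f\in C^\beta:\ |f(r\,\cdot)|_\beta=|f|_0+r^\beta[f]_\beta\le1\}.
\end{gather*}
These classes grow as $r$ decreases. If $f\in\cH_r$, then
\begin{equation}\label{inc}
|f|_\beta\le r^{-\beta},\qquad |f(x+y)-f(x)|\le C\big(|y|/r\wedge1\big)^{\beta\wedge1}.
\end{equation}

We fix $\phi\in C_0^\infty(\R^d)$, supported in the unit ball, with integral one and vanishing moments of orders $1,\dots,n$. We put $\phi_\varepsilon=\varepsilon^{-d}\phi(\cdot/\varepsilon)$. Constants $C$ depend only on $\alpha,\beta,d,T$, $\pi(U_1^c)$ and the constants in the assumptions. The notation $u\in C\cG_r$ means $u/C\in\cG_r$.

\subsection{Assumptions and Main Result}

Let $B=bb^*$ and $m(x,y)=h(x,y/|y|)^\alpha$. If $\alpha=1$, we assume that $m$ is even in $y$. The function $l(\cdot,v)$ has $n$ continuous derivatives.

Below, $V$ stands for either $U_1$ or $U_1^c$, and $\|\cdot\|_q$ is the norm of $L^q(V,\pi)$. Set
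\[
p=\alpha\vee1\quad\text{if }V=U_1,\qquad\qquad p=1\quad\text{if }V=U_1^c .
\]
A pair $(j,q)$ is \emph{admissible} if $1\le j\le n$ and $p\le q\le p\vee(n/j)$. There is no such pair when $\beta<1$. Write $\Delta f=f(x)-f(x')$. We require the following, with a constant $K$, for both sets $V$, all admissible pairs, and all $x,x'$ with $|x-x'|\le1$.

\medskip\noindent\textbf{A1.} For $|\xi|=1$, we have $(B(x)\xi,\xi)\ge1/K$ if $\alpha=2$. If $\alpha<2$, then
\[
|\det c(x)|\ge1/K,\qquad\int_{S^{d-1}}|(\omega,\xi)|^\alpha m(x,\omega)\,d\omega\ge1/K .
\]

\noindent\textbf{A2($\beta$).} The $C^\beta$ norms of $a$, $B$, $c$ and of $\partial_y^km(\cdot,y)$, for $k\le[d/2]+1$ and $|y|=1$, are at most $K$. Also
\[
\int_{U_1}|l(x,v)|^\alpha\pi(dv)\le K,\qquad\|\partial^jl(x,\cdot)\|_q\le K .
\]

\noindent\textbf{A3($\beta$).} There is $\theta\in(0,1]$ with $n+\theta<\alpha+\beta$ for which $w=(|\Delta l|\wedge1)^\theta$ satisfies
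\[
\int_Vw\,|\partial^jl(x,\cdot)|^q\,d\pi\le K|x-x'|^{\{\beta\}} .
\]
If $\beta<1$, we require instead $\|\Delta l\|_\alpha\le K|x-x'|^\beta$ when $V=U_1$ and $\alpha\ge1$, and $\int_Vw\,d\pi\le K|x-x'|^\beta$ in the other cases.

\medskip\noindent\textbf{A4($\beta$).} $\|\Delta\partial^jl\|_q\le K|x-x'|^{\{\beta\}}$.

\begin{theorem}\label{main}
Let $\alpha\in(0,2]$, and let $\beta>0$ be non-integer with $\beta\ne\alpha$. Assume A1--A4($\beta$) and put $\kappa=(\beta/\alpha)\wedge1$. There is a constant $C$ such that, for any solution $X$ of \eqref{sde}, any partition and all $f,g\in C^\beta$,
\begin{align}
\sup_{t\le T}|\E g(Y_t)-\E g(X_t)|&\le C|g|_\beta\,\delta^\kappa,\label{m1}\\
\Big|\E\int_0^Tf(Y_{\tau(s)})\,ds-\E\int_0^Tf(X_s)\,ds\Big|&\le C|f|_\beta\,\delta^\kappa.\label{m2}
\end{align}
\end{theorem}

\begin{remark}
Since $|g|_\beta\le C|g|_{\alpha+\beta}$, these estimates contain those of \cite[Theorem 1]{MZ}, where the order is also defined only for $\beta\ne\alpha$. The conditions on $l$ are stated there for two extreme exponents, and H\"older's inequality gives all admissible $q$. In the notation of \cite{MZ}, $\theta=(\alpha+\beta'-[\beta])\wedge1$. We do not need assumption A1(ii) of \cite{MZ}, nor the first inequality of its A3 when $\beta>1$.

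On three points we follow the proof in \cite{MZ} rather than its printed hypotheses.
\begin{enumerate}
\item The matrix $B$ is the covariance $bb^*$ that enters the generator. It is printed as $b^*b$.
\item The sign condition $h\ge0$ is used there to compute the compensator. Conditions on $|h|$ alone do not suffice: for a stable subordinator $S$, both $S$ and $-S$ solve $dX=\operatorname{sgn}(X_-)\,dS$, $X_0=0$.
\item For $\alpha<1$ and $\beta<1$, the printed A3 imposes no continuity on $l$ over $U_1$. The bound on $\int_{U_1}w\,d\pi$ is nevertheless used there, in the estimate of the term $S_{12}$. If it is omitted, the theorem is false for every such pair $(\alpha,\beta)$; see Proposition \ref{counter}.
\end{enumerate}
\end{remark}

\subsection{SDEs driven by L\'evy processes}

Let $U$ be a Euclidean space, $U_1$ its unit ball and $l(x,v)=G(x)v$. Take $h=1$ if $\alpha<2$. Then \eqref{sde} is driven by an isotropic stable process (a Wiener process if $\alpha=2$) and an independent L\'evy process. Suppose that $a,b,c,G\in C^\beta$, that $\alpha+\{\beta\}>1$, and that
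\[
\int_{U_1}|v|^\alpha\pi(dv)+\int_{U_1^c}|v|^{n+1}\pi(dv)<\infty .
\]
Since $|\partial^jl|\le C|v|$ and $|\Delta\partial^jl|\le C|v|\,|x-x'|^{\{\beta\}}$ for $0\le j\le n$, assumptions A2--A4($\beta$) hold with $\theta=1$. So Theorem \ref{main} applies whenever A1 holds.

\section{Kolmogorov Equation with Frozen Coefficients}

For $z\in\R^d$, let $Z^z$ be the L\'evy process given by the integrals in \eqref{sde} with all coefficients evaluated at $z$. Put $P_t^zu(x)=\E u(x+Z_t^z)$. In polar coordinates, the map $y\mapsto h(z,y/|y|)y$ carries $|y|^{-d-\alpha}dy$ to $m(z,y)|y|^{-d-\alpha}dy$ away from the origin. Hence the generator of $Z^z$ is $\cL_z=\cA_z+\cB_z$, where
\begin{align*}
\cA_zu(x)&=(a(z),\nabla u(x))+\tfrac12\sum_{i,j}B^{ij}(z)\partial^2_{ij}u(x)+\int D_yu(x)\,\tilde m(z,y)\frac{dy}{|y|^{d+\alpha}},\\
\cB_zu(x)&=\int_U\big[u(x+l(z,v))-u(x)-\chi(v)(\nabla u(x),l(z,v))\big]\pi(dv).
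\end{align*}
Here $\tilde m=0$ if $\alpha=2$. Otherwise, with $\omega=y/|y|$,
\[
\tilde m(z,y)=\frac{m(z,c(z)^{-1}\omega)}{|\det c(z)|\,|c(z)^{-1}\omega|^{d+\alpha}} .
\]
For $\alpha\ne1$ we have $D_yu(x)=u(x+y)-u(x)-\one_{\{\alpha>1\}}(\nabla u(x),y)$. For $\alpha=1$, the symmetry of $h$ lets us take $D_yu(x)=\frac12[u(x+y)+u(x-y)]-u(x)$.

We write $\cL u(x)=\cL_xu(x)$. The operators $\cL_z$ and $P^z_t$ commute with translations and derivatives, and $\partial_tP_t^zu=\cL_zP_t^zu=P_t^z\cL_zu$ for $u\in C_b^\infty$. By A2, the L\'evy measure $\nu_z$ of $Z^z$ satisfies
\begin{equation}\label{nu}
\int\big(|y|^2/r^2\wedge1\big)\,\nu_z(dy)\le Cr^{-\alpha},\qquad0<r\le1 .
\end{equation}

\subsection{Estimates of the Generator}

If $u$ has scale $r$, then $\cL_zu(x)$ varies in $z$ only on a larger scale $r^\sigma$. We first prove this for $\cB_z$.

\begin{lemma}\label{lemB}
There is $\sigma\in(0,1)$ such that, for all $r\in(0,1]$, $u\in\cG_r^{n+2}$ and $x\in\R^d$, the function $z\mapsto r^\alpha\cB_zu(x)$ belongs to $C\cH_{r^\sigma}$.
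\end{lemma}

\begin{proof}
Fix $x$ and $V$, and set
\[
\varphi(y)=u(x+y)-u(x)-\one_{\{p>1\}}(\nabla u(x),y),\qquad F(z)=\int_V\varphi(l(z,v))\,\pi(dv).
\]
We have $|\varphi(y)|\le C(|y|/r)^\alpha$ if $V=U_1$, and $|\varphi|\le2$ if $V=U_1^c$. So $|F|_0\le Cr^{-\alpha}$. It remains to bound $[F]_\beta$ by finitely many terms $Cr^{-s}$ with $s<\alpha+\beta$; we then choose $\sigma$ so that $\alpha+\sigma\beta$ exceeds each $s$.

Let $\Delta$ refer to points $z,z'$ with $|z-z'|\le1$. More distant points are handled by the supremum bounds. Since $|\nabla\varphi(y)|\le Cr^{-p}|y|^{p-1}$, H\"older's inequality and A2 give
\begin{equation}\label{first}
|\Delta F|\le Cr^{-p}\|\Delta l\|_p .
\end{equation}
For $0\le k\le n$, unless $k=0$ and $p>1$, we also have
\begin{equation}\label{dphi}
|\Delta[(\partial^k\varphi)(l)]|\le Cr^{-k}\big(|\Delta l|/r\wedge1\big)\le Cr^{-k-\theta}w .
\end{equation}

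\emph{The case $\beta<1$.} If $V=U_1$ and $\alpha\ge1$, then \eqref{first} and A3 give $[F]_\beta\le Cr^{-\alpha}$. Otherwise $p=1$, and \eqref{dphi} and A3 give $[F]_\beta\le C(r^{-\theta}+r^{-\alpha})$.

\emph{The case $\beta>1$.} By A2, $\|\Delta l\|_p\le C|z-z'|$, so $F$ is continuous. By the chain rule, $\partial^n_z[\varphi(l)]$ is a finite sum of terms
\[
(\partial^k\varphi)(l)\,\partial^{j_1}l\cdots\partial^{j_k}l,\qquad j_i\ge1,\quad j_1+\dots+j_k=n .
\]
We show that the $\pi$-integral $I(z)$ of each term converges absolutely, is bounded, and is H\"older continuous. By Fubini's theorem the sum of these integrals is then $\partial^nF$, first as a distribution and hence classically.

Suppose $k\ge p$, so that $|\partial^k\varphi|\le r^{-k}$. Let the $q_i$ range over the values for which $(j_i,q_i)$ is admissible. The sum $\sum_i1/q_i$ equals $k/p\ge1$ at the smallest values, and is at most $\sum_ij_i/n=1$ at the largest. So we can choose them with $\sum_i1/q_i=1$. H\"older's inequality, for the measures $\pi$ and $w\pi$, gives $|I|\le Cr^{-n}$ and
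\[
|\Delta I|\le Cr^{-k-\theta}\prod_i\Big(\int_Vw\,|\partial^{j_i}l|^{q_i}d\pi\Big)^{1/q_i}+Cr^{-k}\sum_i\|\Delta\partial^{j_i}l\|_{q_i}.
\]
By A3 and A4 this is at most $Cr^{-n-\theta}|z-z'|^{\{\beta\}}$.

The only other term has $k=1<p=\alpha$. As in \eqref{first}, $|I|\le Cr^{-\alpha}$, and by \eqref{dphi}
\[
|\Delta I|\le Cr^{-\alpha}\|\Delta\partial^nl\|_p+Cr^{-2}\int_V(|\Delta l|\wedge1)\,|\partial^nl|\,d\pi .
\]
Since $t\le t^p+t^{p-1}$ for $t\ge0$, the last integral is at most
\[
\int_Vw\,|\partial^nl|^p\,d\pi+\|\Delta l\|_p\,\|\partial^nl\|_p^{p-1}\le C|z-z'|^{\{\beta\}} .
\]
This term therefore contributes $Cr^{-2}$, and $2<\alpha+\beta$ because $\alpha,\beta>1$.
\end{proof}

We make no further use of A3, A4 or the bounds on $\partial^jl$. The conclusion of Lemma \ref{lemB} and the assumptions on $a,B,c,m$ remain true when $\beta$ is lowered. If $\alpha<2<\beta$, we therefore replace $\beta$ from now on by a number in $(\alpha\vee1,2)$, keeping $n$ and $\sigma$. This leaves $\kappa=1$ unchanged and strengthens \eqref{m1} and \eqref{m2}. We then set
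\[
\lambda=\tfrac12(1+\sigma)<1,\qquad\gamma=\lambda\beta .
\]

\begin{proposition}\label{gen}
Let $r\in(0,1]$.
\begin{enumerate}
\item[(i)] If $u\in\cG_r^{n+2}$, then $z\mapsto r^\alpha\cL_zu(x)$ belongs to $C\cH_{r^\sigma}$ for every $x$.
\item[(ii)] If $u\in\cG_r$, then $r^\alpha\cL u\in C\cH_r$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the following observation twice. Suppose that the $x$-derivatives of $\Phi(z,x)$ of orders $0,\dots,[\beta]+1$ are bounded in $C^\beta$ as functions of $z$, uniformly in $x$. Then every derivative of $\Phi$ of total order at most $[\beta]$ is bounded, $\{\beta\}$-H\"older in $z$ and Lipschitz in $x$. By the chain rule, $\Phi(z,z)$ is in $C^\beta$, and so is $\Phi(z,\zeta(z))$ for any $\zeta\in C^\beta$, with corresponding bounds.

(i) If $\alpha<2$, then $\beta<2$, and the observation applies to $m$ with its second variable in an annulus. Indeed, $[\beta]+1\le[d/2]+1$ for $d\ge2$, and $m$ is locally constant in that variable for $d=1$. Taking $\zeta=c^{-1}\omega$ gives $\sup_y|\tilde m(\cdot,y)|_\beta\le C$. Taylor's formula and scaling give $\int|D_yu(x)|\,|y|^{-d-\alpha}dy\le Cr^{-\alpha}$.

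The drift is present only if $\alpha\ge1$, and the second order term only if $\alpha=2$. So for every $\alpha$, the function $z\mapsto r^\alpha\cA_zu(x)$ belongs to $C\cH_1\subseteq C\cH_{r^\sigma}$. Now add Lemma \ref{lemB}.

(ii) For $k\le n+1$ we have $r^k\partial^ku\in C\cG_r^{n+2}$. By (i) and $\cH_{r^\sigma}\subseteq\cH_r$, the observation applies to $\Phi(z,x)=r^\alpha(\cL_{rz}u)(rx)$.
\end{proof}

\subsection{An Approximate Solution}

Non-degeneracy provides smoothing through the next lemma.

\begin{lemma}\label{smooth}
For all $z$, $t>0$, $k\le2n+3$ and $g\in C_b^\infty$, we have $|\partial^kP_t^zg|_0\le Ct^{-k/\alpha}|g|_0$.
\end{lemma}

\begin{proof}
The variable $Z_t^z$ is a sum of two independent terms, one of which has characteristic function $\exp\{-\psi(t^{1/\alpha}\xi)\}$. For $\alpha=2$ take $\psi(\xi)=\frac12(B(z)\xi,\xi)$. For $\alpha<2$ take the compensated small stable jumps, so that
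\[
\psi(\xi)=\int_{|y|\le1}\big[1-e^{i(\xi,c(z)y)}+i(\xi,c(z)y)\big]m(z,y)\frac{dy}{|y|^{d+\alpha}} .
\]
Extending the integral for $\operatorname{Re}\psi$ to all $y$ changes it by a bounded amount. The result is a positive multiple of $\int_{S^{d-1}}|(c(z)^*\xi,\omega)|^\alpha m(z,\omega)\,d\omega$. So A1 gives $\operatorname{Re}\psi(\xi)\ge|\xi|^\alpha/C-C$ for every $\alpha$.

Each derivative of $\psi$ grows at most linearly, uniformly in $z$. Thus the functions $e^{-\psi}$ form a bounded set in the Schwartz space, and so do the corresponding densities. In particular, each derivative of these densities is bounded in $L^1$. Differentiating the convolution proves the claim.
\end{proof}

In place of the solution of $\partial_tu=\cL u$, $u(0)=g\in\cG_r$, we use an average of frozen solutions:
\[
Q_tg(x)=\int\phi_\varepsilon(x-z)\,P_t^zg(x)\,dz,\qquad\varepsilon=r^\lambda .
\]
Note that $Q_0g=g$ and $r\le\varepsilon\le r^\sigma$.

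\begin{proposition}\label{approx}
There is $\eta>0$ such that, for all $r\in(0,1]$, $g\in\cG_r$ and $t\ge0$:
\begin{enumerate}
\item[(i)] $Q_tg\in C\cG_r$, and $Q_tg\in C\cG_R$ if $t=R^\alpha$ with $0<R\le\varepsilon$;
\item[(ii)] the defect $f_t=(\cL-\partial_t)Q_tg$ satisfies $|f_t|_\beta\le Cr^{-\alpha-\beta}$ and $|f_t|_0\le Cr^{-\alpha+\eta}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\Psi(x',x)=\int\phi_\varepsilon(x'-z)P_t^zg(x)\,dz$, so that $Q_tg(x)=\Psi(x,x)$. Since $P_t^zg\in\cG_r$,
\begin{equation}\label{psi}
|\partial_{x'}^j\partial_x^k\Psi|\le C\varepsilon^{-j}r^{-k},\qquad j,k\le2n+3 .
\end{equation}
For $t=R^\alpha$, Lemma \ref{smooth} lets us replace $r^{-k}$ by $R^{-k}$. This proves (i).

Next,
\[
\partial_tQ_tg(x)=\int\phi_\varepsilon(x-z)\,\cL_zP_t^zg(x)\,dz .
\]
By Proposition \ref{gen}(i), $|\partial^k\cL_zP_t^zg|_0\le Cr^{-\alpha-k}$ for $k\le n+1$. By Leibniz's rule the same bounds hold for $\partial_tQ_tg$, so $r^\alpha\partial_tQ_tg\in C\cH_r$. Proposition \ref{gen}(ii) gives $r^\alpha\cL Q_tg\in C\cH_r$. The first bound in (ii) follows.

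For the second, let $\cL_x$ act on the two arguments of $\Psi$ separately and collect the cross terms:
\begin{align*}
f_t(x)={}&\int\phi_\varepsilon(x-z)\,(\cL_x-\cL_z)P_t^zg(x)\,dz+\cL_x[\Psi(\cdot,x)](x)\\
&+\sum_{i,j}B^{ij}(x)\,\partial_{x_i'}\partial_{x_j}\Psi(x,x)\\
&+\int\big[\Psi(x+y,x+y)-\Psi(x+y,x)-\Psi(x,x+y)+\Psi(x,x)\big]\nu_x(dy).
\end{align*}
By Proposition \ref{gen}(i) and \eqref{inc}, the first term is at most $Cr^{-\alpha}(\varepsilon/r^\sigma)^{\beta\wedge1}$ in absolute value. The second is at most $C\varepsilon^{-\alpha}$, since $\Psi(\cdot,x)\in C\cG_\varepsilon$. The third occurs only for $\alpha=2$ and is at most $C(\varepsilon r)^{-1}$. By \eqref{psi}, the last integrand is bounded by $C(|y|^2/(\varepsilon r)\wedge1)$, so \eqref{nu} bounds its integral by $C(\varepsilon r)^{-\alpha/2}$.

Since $\varepsilon/r^\sigma=r/\varepsilon=r^{1-\lambda}$, we can take $\eta=(1-\lambda)(\beta\wedge\frac\alpha2)$.
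\end{proof}

\section{One Step Estimate and Proof of the Main Result}

The time step enters only through the following lemma.

\begin{lemma}\label{onestep}
For $s\in(0,T]$, $f\in C^\beta$, $r\in(0,1]$ and $u\in\cG_r$,
\begin{align}
\big|\E[f(Y_s)-f(Y_{\tau(s)})]\big|&\le C\delta^\kappa|f|_\beta,\label{step1}\\
\big|\E[(\cL_{Y_s}-\cL_{Y_{\tau(s)}})u(Y_s)]\big|&\le C\delta^\kappa r^{-\alpha-\gamma}.\label{step2}
\end{align}
\end{lemma}

\subsection{An Auxiliary Decomposition}

We recall the standard splitting of a H\"older function into scales.

\begin{lemma}\label{dec}
Each $f\in\cH_r$ is a uniformly convergent sum $\sum_{k\ge0}f_k$ with $f_k\in C2^{-k\beta}\cG_{2^{-k}r}$.
\end{lemma}

\begin{proof}
By scaling, let $r=1$. Take $f_0=f*\phi$ and $f_k=f*(\phi-\phi_2)_{2^{-k}}$ for $k\ge1$. The partial sums $f*\phi_{2^{-k}}$ converge uniformly to $f$. The kernel $\phi-\phi_2$ and all its derivatives are orthogonal to polynomials of degree at most $n$. Subtracting a Taylor polynomial of $f$ under the convolution gives $|\partial^jf_k|_0\le C2^{k(j-\beta)}$ for $j\le2n+3$.
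\end{proof}

\subsection{Proof of Lemma \ref{onestep}}

Condition on the past up to time $\tau(s)$, and put $z=Y_{\tau(s)}$ and $t=s-\tau(s)\le\delta$. Then $Y_s-z$ has the law of $Z=Z_t^z$. It suffices to prove both bounds for fixed $z$.

For $u\in\cG_r$, Proposition \ref{gen}(i) gives $|P_t^zu-u|_0\le C(1\wedge\delta r^{-\alpha})$. By Lemma \ref{dec}, and since $\beta\ne\alpha$,
\begin{equation}\label{Pf}
|P_t^zf-f|_0\le C|f|_\beta\sum_{k\ge0}2^{-k\beta}\big(1\wedge\delta2^{k\alpha}\big)\le C\delta^\kappa|f|_\beta .
\end{equation}
This proves \eqref{step1}. Let $\bar\beta=\beta\wedge2$. Applying \eqref{Pf} at the origin to the $C^\beta$ function $1-\exp(-|y|^{\bar\beta})$ gives
\begin{equation}\label{mom}
\E(|Z|\wedge1)^{\bar\beta}\le C\delta^\kappa .
\end{equation}

Now put $F(\zeta)=\cL_\zeta u(z)$ and $u_y=u(\cdot+y)-u$. Then
\[
(\cL_{z+y}-\cL_z)u(z+y)=[F(z+y)-F(z)]+(\cL_{z+y}-\cL_z)u_y(z).
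\]
By Proposition \ref{gen}(i), $|F|_\beta\le Cr^{-\alpha-\sigma\beta}\le Cr^{-\alpha-\gamma}$. So at $y=Z$ the mean of the first term is bounded as required, by \eqref{Pf}.

For the second term, note that $u_y\in C(|y|/r\wedge1)\,\cG_r^{n+2}$. By Proposition \ref{gen}(i) and \eqref{inc}, its absolute value is at most
\[
Cr^{-\alpha}\big(|y|/r\wedge1\big)\big(|y|/r^\sigma\wedge1\big)^{\beta\wedge1}\le Cr^{-\alpha-\lambda\bar\beta}(|y|\wedge1)^{\bar\beta},
\]
where we lowered both exponents to $\bar\beta/2\le\beta\wedge1$. Since $\lambda\bar\beta\le\gamma$, inequality \eqref{mom} completes the proof of \eqref{step2}.\qed

\subsection{Proof of Theorem \ref{main}}

Let $e_t(f)=\E f(Y_t)-\E f(X_t)$, so that $e_0=0$, and define
\[
M(t)=\sup\big\{r^\gamma|e_s(g)|:\ s\le t,\ 0<r\le1,\ g\in\cG_r\big\}.
\]
The function $M$ is non-decreasing and at most $2$.

A nonzero $f\in C^\beta$ lies in $2|f|_0\cH_\rho$ with $\rho=(|f|_0/|f|_\beta)^{1/\beta}\le1$. By Lemma \ref{dec}, and since $\gamma<\beta$,
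\begin{equation}\label{dual}
|e_t(f)|\le CM(t)|f|_0\sum_{k\ge0}2^{-k\beta}(2^{-k}\rho)^{-\gamma}\le CM(t)\,|f|_0^{1-\lambda}|f|_\beta^\lambda .
\end{equation}

Fix $t\le T$, $r\in(0,1]$ and $g\in\cG_r$. For $0\le t_0\le s\le t$, let either $u_s=g$ or $u_s=Q_{t-s}g$. In both cases $u_t=g$ and $u_s\in C\cG_r$, and $u_s(x)$ is a bounded $C^{1,2}$ function with bounded derivatives. Apply It\^o's formula to $u_s(Y_s)$ and $u_s(X_s)$. The local martingale parts are bounded, so they have mean zero, and
\[
e_t(g)=e_{t_0}(u_{t_0})+\int_{t_0}^te_s\big((\partial_s+\cL)u_s\big)ds-\int_{t_0}^t\E\big[(\cL_{Y_s}-\cL_{Y_{\tau(s)}})u_s(Y_s)\big]ds .
\]
By \eqref{step2},
\begin{equation}\label{basic}
|e_t(g)|\le|e_{t_0}(u_{t_0})|+\int_{t_0}^t\big|e_s\big((\partial_s+\cL)u_s\big)\big|\,ds+C(t-t_0)\,\delta^\kappa r^{-\alpha-\gamma}.
\end{equation}

\emph{Large scales.} Take $u_s=g$ and $t_0=0$. Proposition \ref{gen}(ii) and \eqref{dual} give $|e_s(\cL g)|\le CM(s)r^{-\alpha-\gamma}$. Hence
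\begin{equation}\label{large}
r^\gamma|e_t(g)|\le Cr^{-\alpha}\Big(\delta^\kappa+\int_0^tM(s)\,ds\Big).
\end{equation}

\emph{Small scales.} Let $N\ge1$ and suppose that $Nr\le r^\lambda$. Take $u_s=Q_{t-s}g$ and $t_0=(t-(Nr)^\alpha)\vee0$. If $t_0=0$, the first term on the right of \eqref{basic} vanishes. Otherwise $u_{t_0}\in C\cG_{Nr}$ by Proposition \ref{approx}(i), and that term is at most $C(Nr)^{-\gamma}M(t)$. By Proposition \ref{approx}(ii) and \eqref{dual}, the integrand in \eqref{basic} is at most $CM(t)r^{-\alpha-\gamma+\eta(1-\lambda)}$. Therefore
\begin{equation}\label{small}
r^\gamma|e_t(g)|\le C_0\big(N^{-\gamma}+N^\alpha r^{\eta(1-\lambda)}\big)M(t)+C_0N^\alpha\delta^\kappa,
\end{equation}
with $C_0$ independent of $N$ and $r$.

Choose $N$ so that $C_0N^{-\gamma}\le\frac14$. Then choose $r_0>0$ so that $Nr_0^{1-\lambda}\le1$ and $C_0N^\alpha r_0^{\eta(1-\lambda)}\le\frac14$. Use \eqref{small} for $r\le r_0$ and \eqref{large} for $r>r_0$. The right-hand sides are non-decreasing in $t$, so taking the supremum gives
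\[
M(t)\le\tfrac12M(t)+C\delta^\kappa+C\int_0^tM(s)\,ds .
\]
Since $M$ is bounded, Gronwall's inequality yields $M(T)\le C\delta^\kappa$. Now \eqref{m1} follows from \eqref{dual}. Finally, \eqref{m1} and \eqref{step1} give $|\E f(Y_{\tau(s)})-\E f(X_s)|\le C\delta^\kappa|f|_\beta$, and integration in $s$ proves \eqref{m2}.\qed

\appendix
\section{The Continuity Assumption on $U_1$}

For $\alpha,\beta<1$ and $U=U_1$, the hypotheses printed in \cite{MZ} ask of $l$ only that $\sup_x\int_{U_j}|l|^\alpha d\pi$ be finite for $j=1$ and tend to zero, along sets $U_j$ whose complements have finite measure and cover $U$. This does not give any order of convergence.

\begin{proposition}\label{counter}
Let $\alpha,\beta\in(0,1)$ and $\delta_k=2^{-k^3}$. There are an equation \eqref{sde} satisfying the hypotheses printed in \cite{MZ}, a solution $X$ and a function $g\in C_b^\infty$ such that the scheme with uniform step $\delta_k$ satisfies $|\E g(Y_1)-\E g(X_1)|\ge\delta_k^{1/k}$ for infinitely many $k$.
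\end{proposition}

\begin{proof}
Let $d=1$, $X_0=0$, $c=1$, $h(x,1)=1$ and $h(x,-1)=0$. The main part is then a stable subordinator $S$. For $k\ge1$ put $\ell_k=\delta_k^{1/\alpha}$, $\epsilon_k=\delta_k^{1/k}=2^{-k^2}$ and $A_k=\ell_k(\mathbf Z+[0,\epsilon_k))$. On $U=U_1=\mathbf Z\setminus\{0\}$ define
\begin{align*}
\pi(\{k\})&=2^{-k}/\delta_k,& l(x,k)&=\ell_k\lceil x/\ell_k\rceil-x,\\
\pi(\{-k\})&=2^{-k},& l(x,-k)&=Rs_k\one_{A_k}(x),
\end{align*}
where $R$ and $s_k\in\{0,1\}$ are chosen below. The printed hypotheses hold with $U_j=\{|v|\ge j\}$.

Let $J^k$ count the marks $k$, and let $\bar S=S+\sum_{k\ge1}\ell_kJ^k$. By subadditivity, $\mathbf P(\bar S_t\ge x)\le\E(\bar S_t/x\wedge1)\le Ctx^{-\alpha}$. Choose $R$ with $\mathbf P(\bar S_1\le R-2)\ge\frac12$. Take a smooth $g$ with $0\le g\le1$, equal to $1$ on $(-\infty,R-1]$ and to $0$ on $[R,\infty)$.

The maps $x\mapsto x+l(x,k)\ge x$ are non-decreasing and left-continuous. So the solutions using only the marks $1,\dots,j$ increase with $j$. By dominated convergence their limit $X^0$ solves the equation without negative marks, and its increments are at most those of $\bar S$. The negative marks have finite intensity and are added by interlacing. A jump of size $R$ makes $g(X_1)$ vanish, so
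\[
\E g(X_1)=\E\Big[g(X_1^0)\exp\Big(-\sum_k2^{-k}s_k\int_0^1\one_{A_k}(X_t^0)\,dt\Big)\Big].
\]
The same formula holds for $Y$, with $Y^0_1$ and $Y^0_{\tau(t)}$, where $Y^0$ is the scheme for $X^0$.

Fix $t\in[\frac12,1]$ and let $I=(t-c_0\epsilon_k^\alpha\delta_k,\,t]$, with a small constant $c_0$. Consider three independent events: $J^k$ jumps exactly once in $I$; the rest of $\bar S$ grows by less than $\epsilon_k\ell_k$ on $I$; and $\bar S$ grows by at most $R-2$ on $[0,1]\setminus I$. Their probabilities are at least $2^{-k}\epsilon_k^\alpha/C$, $\frac12$ and $\frac12$. Together they imply $X_t^0\in A_k$ and $g(X_1^0)=1$. Hence switching $s_k$ changes $\E g(X_1)$ by at least $4^{-k}\epsilon_k^\alpha/C$.

Now use the step $\delta_k$. For $i\ge1$, $Y^0_{\tau_i}/\ell_k$ is a copy of $S_1$ plus an independent variable. The density of $S_1$ has an integrable derivative, so its periodization is bounded, and $\mathbf P(Y^0_{\tau_i}\in A_k)\le C\epsilon_k$. The first step has length $\delta_k\le\epsilon_k$. Hence switching $s_k$ changes $\E g(Y_1)$ by at most $C\epsilon_k$.

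Since $4^{-k}\epsilon_k^{\alpha-1}\to\infty$, for large $k$ one of the two values of $s_k$ gives an error of at least $\epsilon_k$, whatever the other $s_j$ are. Choose the $s_k$ by independent fair coin tosses. By Fatou's lemma, with probability at least $\frac12$ this error occurs for infinitely many $k$.
\end{proof}

\end{document}
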